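\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\osV}{\overline{\mathcal V}}
\newcommand{\sB}{\mathcal B}
\newcommand{\sP}{\mathcal P}
\newcommand{\sK}{\mathcal K}
\newcommand{\sN}{\mathcal N}

\begin{document}

\title{Asymptotic expansions and fluctuations of\\ geometric functionals of fractal percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
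\maketitle

\begin{abstract}
Klatt and Winter proved that the rescaled intrinsic volumes of the construction steps of fractal percolation in $\R^d$ converge almost surely. We sharpen this to a complete almost sure expansion, valid for all intrinsic volumes and all nontrivial parameters. It consists of finitely many exponential terms with explicit coefficients, followed by a nondegenerate Gaussian term. We obtain the exact rate of convergence, central limit theorems and laws of the iterated logarithm. In dimensions $d\ge3$ the fluctuations undergo a phase transition at the retention probability $p=M^{-(d-2)/3}$, where $M$ is the subdivision parameter. The same transition is established for a class of non-additive functionals which contains the Betti numbers. We also prove convergence of all covariances, with rates.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix integers $d\ge1$, $M\ge2$ and a number $p\in(0,1)$. Starting from $F_0:=[0,1]^d$, obtain $F_n$ from $F_{n-1}$ by cutting each of its cubes of side $M^{1-n}$ into $M^d$ congruent closed cubes and retaining each of these independently with probability $p$. The set $F:=\bigcap_nF_n$ is called \emph{fractal percolation} \cite{Man74,CCD88}. It is nonempty with positive probability exactly when
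\[
m:=M^dp>1,
\]
and its dimension is then $D:=\log m/\log M$ almost surely on $\{F\neq\emptyset\}$. We assume $M^{-d}<p<1$ throughout. In the remaining cases $F$ is empty or deterministic.

Klatt and Winter studied the intrinsic volumes $V_0(F_n),\dots,V_d(F_n)$ (see \cite[Ch.~4]{Sch14} for the definition). In \cite{KW20} they proved that $M^{(k-D)n}\E V_k(F_n)$ converges, and in the plane they expanded these means into exponential terms. In \cite{KW23} they showed that $M^{(k-D)n}V_k(F_n)$ itself converges almost surely. Their proof uses Nerman's renewal theorem \cite{Ner81} and gives no rate. Convergence of variances was obtained for volume and surface area only.

In this article we determine what follows the leading term. We expand $V_k(F_n)$ down to the scale of its Gaussian fluctuations, and we approximate these fluctuations almost surely by a Gaussian process. The largest correction is produced by pairs of cubes with a common facet. It grows at the rate
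\[
\mu:=M^{d-1}p^2,
\]
while the Gaussian fluctuations grow at the rate $\sqrt m$. Since $\mu^2/m=M^{d-2}p^3$, the two change order at
\[
p_*:=M^{-(d-2)/3},
\]
which lies in $(M^{-d},1)$ precisely when $d\ge3$. The method does not need additivity, and it also applies to the number of components and the other Betti numbers of $F_n$.

For the volume, our central limit theorem and law of the iterated logarithm are Heyde's results on Galton--Watson processes \cite{Hey70,Hey71}. The comparison of lower eigenvalues with the square root of the leading one goes back to Kesten and Stigum \cite{KS66}. For laws of the iterated logarithm in that setting see \cite{Asm77,HRS25}, and for infinite type spaces also \cite{CZ25}. Expansions for branching processes counted with a characteristic are given in \cite{IKM24,KSH21,KKM26} for characteristics attached independently to the individuals, and in \cite{BC25} for characteristics depending on a bounded number of generations. The characteristic used in \cite{KW23} depends on all generations, and our additional terms come from the positions of the cubes rather than from the offspring law. Charmoy, Croydon and Hambly \cite{CCH17} proved central limit theorems for the spectra of random fractals by branching process methods. A transfer operator for the Euler characteristic of conservative cascades appears in \cite{Sab26}.

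\textbf{Outline.} Section~\ref{sec:main} states the expansion and its consequences, and Section~\ref{sec:add} the results on non-additive functionals and second moments. Section~\ref{sec:op} introduces the refinement operator and the cluster densities. The operator is decomposed in Section~\ref{sec:spec}, and the Gaussian approximation is constructed in Section~\ref{sec:gauss}. Section~\ref{sec:proofs} completes the proofs.

\section{Asymptotic expansion of the intrinsic volumes}\label{sec:main}

Let $N_n$ be the number of cubes of side $M^{-n}$ retained in step $n$. The martingale $W_n:=m^{-n}N_n$ has a limit $W_\infty$ with mean $1$ and variance $(1-p)/(m-1)$, and $\{W_\infty>0\}=\{F\ne\emptyset\}$ almost surely \cite[Section I.6]{AN72}. Put $\P^*:=\P(\,\cdot\mid F\neq\emptyset)$ and $Z_n^k:=m^{-n}M^{kn}V_k(F_n)$. The result to be improved is the following; our proofs do not use it.

\begin{thm}[{\cite[Theorem 2.2]{KW23}}]\label{thm:KW}
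For $0\le k\le d$, almost surely $Z_n^k\to Z^k_\infty:=\osV_k(F)\,W_\infty$, where $\osV_k(F):=\lim_n\E Z_n^k$.
\end{thm}

The terms of the expansion are indexed by the ways in which cubes can meet. A \emph{pattern} is a nonempty set $A\subset\{0,1\}^d$ with $\min_{a\in A}a_i=0$ for every $i$. Let $\sP$ be the set of patterns. Write $I(A)$ for the set of coordinates which are not constant on $A$, and set
\[
s(A):=|I(A)|,\qquad \lambda_A:=M^{d-s(A)}p^{|A|}.
\]
Thus $\lambda_{\{0\}}=m$, the \emph{dominoes} $A_i:=\{0,e_i\}$ have $\lambda_{A_i}=\mu$, and $\lambda_A\le\mu/M$ for all other patterns.

For $L\subset\{1,\dots,d\}$ let $\pi_L$ be the map which sets the coordinates outside $L$ to zero. Write $A\preceq C$ if $A=\pi_LC$ for some $L\subset I(C)$, and $A\prec C$ if in addition $A\ne C$. In the latter case $\lambda_C\le\lambda_A/M$. For $A\preceq C$ put
\[
t(C,A):=p^{|C|}M^{d-s(C)}(M-1)^{s(C)-s(A)}.
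\]
Define $r(A,A):=1$ and, recursively for $A\prec C$,
\begin{equation}\label{eq:r}
r(C,A):=\frac1{\lambda_A-\lambda_C}\sum_{A\preceq B\prec C}t(C,B)\,r(B,A).
\end{equation}
Our coefficients are the rational functions of $p$ and $M$ given by
\begin{equation}\label{eq:b}
b_k(A):=\sum_{C\succeq A}(-1)^{|C|-1}\binom{d-s(C)}{k}r(C,A).
\end{equation}

Call a sequence $(\eps_n)$ of random variables \emph{exponentially small} if for every $q<\infty$ its $L^q$-norms $\|\eps_n\|_q$ decay exponentially. By the Borel--Cantelli lemma, such a sequence also decays exponentially almost surely.

\begin{thm}\label{thm:main}
On a suitable extension of the probability space there are random variables $W^A_\infty$, indexed by the patterns with $\lambda_A\ge\sqrt m$, a centred stationary Gaussian sequence $\Gamma_n=(\Gamma_n^0,\dots,\Gamma_n^d)$ and a centred Gaussian random walk $\Xi_n=(\Xi_n^0,\dots,\Xi_n^d)$ such that, for $0\le k\le d$,
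\begin{equation}\label{eq:main}
M^{kn}V_k(F_n)=\sum_{A:\ \lambda_A\ge\sqrt m}b_k(A)\,\lambda_A^n\,W_\infty^A+\sqrt{m^nW_\infty}\,\big(\Gamma_n^k+\Xi_n^k\big)+m^{n/2}\eps^k_n
\end{equation}
with $(\eps^k_n)$ exponentially small. Moreover, the following hold.
\begin{enumerate}
\item[(a)] $W_\infty^{\{0\}}=W_\infty$ and $b_k(\{0\})=\osV_k(F)$. Each $W^A_\infty$ has moments of all orders. For $\lambda>\sqrt m$, no nontrivial linear combination of the $W_\infty^A$ with $\lambda_A=\lambda$ has an atom under $\P^*$.
\item[(b)] The walk $\Xi^k$ vanishes if and only if $b_k(A)=0$ for all $A$ with $\lambda_A=\sqrt m$. In that case $\Var\,\Gamma_1^k>0$. If no $\lambda_A$ equals $\sqrt m$, the covariance matrix of $\Gamma_1$ is positive definite.
\item[(c)] Conditionally on any event of positive probability in $\sigma(F_1,F_2,\dots)$, the laws of $\Gamma_n$ and $\Xi_n/\sqrt n$ converge to the unconditional laws of $\Gamma_1$ and $\Xi_1$, respectively.
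\item[(d)] Almost surely, $\limsup_n\pm\Gamma_n^k/\sqrt{2\log n}=(\Var\,\Gamma_1^k)^{1/2}$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:KW} corresponds to the term $A=\{0\}$. A pattern enters the sum exactly when $p^{2|A|-1}\ge M^{2s(A)-d}$. So for $d\le2$ there is no further term, and for $d\in\{3,4\}$ only the dominoes can occur. While the limit vector $(Z^0_\infty,\dots,Z_\infty^d)$ has a covariance matrix of rank one, the Gaussian term has full rank for all but finitely many $p$.

The exact rate in Theorem~\ref{thm:KW} can now be read off.

\begin{cor}\label{cor:rate}
Fix $k$ and write $Z_n:=Z_n^k$, $Z_\infty:=Z^k_\infty$ and $R_n:=\sqrt{m^n/W_\infty}\,(Z_n-Z_\infty)$. Let $\lambda^*$ be the largest $\lambda_A$ with $A\neq\{0\}$ and $b_k(A)\ne0$, or $0$ if there is none. Then the following hold under $\P^*$.
\begin{enumerate}
\item[(i)] If $\lambda^*<\sqrt m$, there is a constant $\sigma>0$ such that
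\begin{equation}\label{eq:G}
R_n\xrightarrow{d}\sN(0,\sigma^2),\qquad\limsup_{n\to\infty}\frac{\pm R_n}{\sqrt{2\log n}}=\sigma\quad\text{a.s.}
\end{equation}
\item[(ii)] If $\lambda^*=\sqrt m$, there is a constant $\sigma>0$ such that
\begin{equation}\label{eq:C}
\frac{R_n}{\sqrt n}\xrightarrow{d}\sN(0,\sigma^2),\qquad\limsup_{n\to\infty}\frac{\pm R_n}{\sqrt{2n\log\log n}}=\sigma\quad\text{a.s.}
\end{equation}
\item[(iii)] If $\lambda^*>\sqrt m$, then $(m/\lambda^*)^n(Z_n-Z_\infty)$ converges almost surely and in every $L^q$, $q<\infty$, to a limit which is almost surely nonzero.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{eq:main}, almost surely $R_n=\Gamma_n^k+o(1)$ in case (i), and $R_n=\Xi_n^k+\Gamma_n^k+O(1)$ in case (ii). Apply parts (b)--(d) of the theorem and the classical law of the iterated logarithm for $\Xi^k$. In case (iii) the limit is $\sum_{\lambda_A=\lambda^*}b_k(A)W^A_\infty$, and part (a) applies.
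\end{proof}

Since $\lambda^*\le\mu$, case (i) holds whenever $p<p_*$, and in particular for all $p$ if $d\le 2$. This includes the value of $p$ at which $\osV_0(F)$ vanishes in the plane \cite{KW20}, where Theorem~\ref{thm:KW} does not identify the order of $V_0(F_n)$. The next statement shows which terms are present.

\begin{prop}\label{prop:coef}
Fix $d$, $M$, $k$ and $A\in\sP$. If $s(A)>d-k$, then $b_k(A)=0$. Otherwise $b_k(A)\neq0$ for all but finitely many $p$. In particular, for $k<d$ we have $\lambda^*=\mu$ for all but finitely many $p$, and then the cases of Corollary~\ref{cor:rate} are $p<p_*$, $p=p_*$ and $p>p_*$. For $k\in\{d-2,d-1\}$ there are no exceptional values of $p$.
\end{prop}

\begin{proof}
The first claim is clear from \eqref{eq:b}. Let $s(A)\le d-k$. For $A\preceq B\prec C$, the quotient $t(C,B)/(\lambda_A-\lambda_C)$ is positive and of order $p^{|C|-|A|}$ as $p\downarrow0$. By induction, $r(C,A)$ has a finite nonnegative limit, which is zero if $|C|>|A|$. Hence $(-1)^{|A|-1}b_k(A)$ has a limit of at least $\binom{d-s(A)}k\ge1$, and this rational function of $p$ has finitely many zeros.

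Finally, $b_{d-1}(A_i)=-1$. For each $j\neq i$, the patterns $C$ with $I(C)=\{i,j\}$ are two of size $2$, four of size $3$ and one of size $4$. They satisfy $r(C,A_i)=\alpha(p^{|C|-2})$, where $\alpha(x):=(M-1)x/(M-x)$. Thus, for $d\ge 2$,
\[
b_{d-2}(A_i)=-(d-1)\big(3-4\alpha(p)+\alpha(p^2)\big)=-(d-1)M(1-p)\Big(\frac4{M-p}-\frac{1+p}{M-p^2}\Big)<0.\qedhere
\]
\end{proof}

\begin{rem}
Exceptional values do occur. As $M\to\infty$ we have $r(C,A)\to p^{|C|-|A|}$. For $d=3$ and $\bar p:=1-p$ this gives
\[
p^2\,b_0(A_i)\to 2(1-\bar p^2)^2-(1-\bar p^4)^2-p^2,
\]
which is negative at $p=0.4$ and positive at $p=0.9$. So for large $M$ there is a $p>p_*$ at which the Euler characteristic satisfies \eqref{eq:G}.
\end{rem}

\section{Additional results: Betti numbers and second moments}\label{sec:add}

For a finite set $S\subset\Z^d$ let $[S]:=S+[0,1]^d$. Two sites $x,y$ \emph{touch} if $|x-y|_\infty\le1$. The \emph{clusters} of $S$ are its connected components for this relation; they correspond to the components of $[S]$. Let $\sK$ contain one translate of each finite nonempty connected set. Let $S_n$ be the set of labels of the cubes retained in step $n$, so that $F_n=M^{-n}[S_n]$.

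A real function $\Phi$ on the finite subsets of $\Z^d$ is a \emph{cluster functional} if it is translation invariant and $\Phi(S)$ is the sum of $\Phi(K)$ over the clusters $K$ of $S$. Let $\sB$ be the space of cluster functionals with
\[
\|\Phi\|:=\sup_{S,x}|\Phi(S\cup\{x\})-\Phi(S)|<\infty.
\]
Such add-one costs are a familiar tool in stochastic geometry, see \cite{PY01}. The space $\sB$ contains $N(S):=|S|$ and $v_k(S):=V_k([S])$, see \eqref{eq:vk}. It also contains the Betti numbers $\beta_k(S)$ of $[S]$ over any field. Indeed, adding a cube adds at most $3^d$ cells, and each cell changes $\beta_k$ by at most one.

\begin{thm}\label{thm:general}
There are constants $\kappa(K)>0$, $K\in\sK$, with $\sum_K\kappa(K)|K|=1$, and linear maps $h_1,\dots,h_d:\sB\to\R$ with the following properties. For every nonzero $\Phi\in\sB$,
\[
Z_n:=m^{-n}\Phi(S_n)\to Z_\infty:=\overline\Phi\,W_\infty,\qquad \overline\Phi:=\sum_{K\in\sK}\kappa(K)\Phi(K),
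\]
almost surely and in every $L^q$, $q<\infty$. Define $R_n$ as in Corollary~\ref{cor:rate} and let $h(\Phi):=(h_1(\Phi),\dots,h_d(\Phi))$.
\begin{enumerate}
\item[(i)] If $p<p_*$, or if $p=p_*$ and $h(\Phi)=0$, then \eqref{eq:G} holds under $\P^*$ with some $\sigma>0$.
\item[(ii)] If $p=p_*$ and $h(\Phi)\ne0$, then \eqref{eq:C} holds under $\P^*$ with some $\sigma>0$.
\item[(iii)] If $p>p_*$, then almost surely and in every $L^q$, $q<\infty$,
\[
(M/p)^n(Z_n-Z_\infty)\to\sum_{i=1}^dh_i(\Phi)W_\infty^{A_i}.
\]
If $h(\Phi)\ne0$, the limit is nonzero $\P^*$-almost surely.
\end{enumerate}
For the number of components we have $h_i(\beta_0)<0$ for all $p$.
\end{thm}

If $\Phi$ is invariant under permutations of the coordinates, the $h_i(\Phi)$ coincide. The limit in (iii) then factorizes, like the one in Theorem~\ref{thm:KW}, into a deterministic coefficient and a random variable which does not depend on $\Phi$.

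In \cite[Section 3]{KW23} it is asked whether $\Var(Z_n^k)\to\Var(Z_\infty^k)$, and this is proved there for $k\in\{d-1,d\}$. The rates obtained for $k=d-1$ are in fact valid in general.

\begin{cor}\label{cor:cov}
For $\Phi,\Psi\in\sB$, and in particular for any two intrinsic volumes,
\[
\Cov\big(m^{-n}\Phi(S_n),m^{-n}\Psi(S_n)\big)=\overline\Phi\;\overline\Psi\,\frac{1-p}{m-1}+
\begin{cases}O((p/M)^n),&\mu>1,\\ O(nm^{-n}),&\mu=1,\\ O(m^{-n}),&\mu<1.\end{cases}
\]
\end{cor}

\begin{rem}
Klatt and Winter suggested in \cite[Section 2]{KW20} that their functionals are dominated by the dust rather than by large clusters. The formula $\osV_k(F)=\sum_K\kappa(K)V_k([K])$ confirms this. More precisely, by Lemma~\ref{lem:iso} the components of $F_n$ of diameter larger than $\sqrt d\,M^{-j}$ contribute at most $\|v_k\|\theta^{n-j}$ to $Z^k_n$ in $L^1$, where $\theta<1$.
\end{rem}

\begin{rem}
For $p\le p_*$, Proposition~\ref{prop:exp} gives a full expansion like \eqref{eq:main} for every $\Phi\in\sB$. For non-additive functionals and $p>p_*$ we obtain only the two terms in Theorem~\ref{thm:general}. We do not know whether the Betti numbers have a finite expansion down to the scale $m^{n/2}$ throughout this range.
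\end{rem}

\section{The refinement operator and cluster densities}\label{sec:op}

From now on $c$ denotes a finite constant and $\vartheta$ a constant in $(0,1)$. They may change from line to line and depend on $d,M,p$ and, where indicated, on $q$.

Let $Y_{j,x}$, $j\in\N$, $x\in\Z^d$, be independent Bernoulli variables with parameter $p$. A site $u$ of level $n$ has the \emph{ancestor} $u_{[j]}:=\lfloor M^{j-n}u\rfloor$ at level $j\le n$. For finite $S\subset\Z^d$ put
\[
S^{(n)}:=\{u\in\Z^d:\ u_{[0]}\in S,\ Y_{j,u_{[j]}}=1\text{ for }1\le j\le n\}.
\]
We may take $S_n=\{0\}^{(n)}$. Ancestors of touching sites touch, so different clusters have independent descendants which never touch. Hence the \emph{refinement operator}
\[
T\Phi(S):=\E\,\Phi(S^{(1)})
\]
maps $\sB$ into itself. It satisfies $\|T\Phi\|\le m\|\Phi\|$, $T^n\Phi(S)=\E\,\Phi(S^{(n)})$ and $TN=mN$. The variables
\[
\eta_n(\Phi):=m^{-n/2}\big(\Phi(S_n)-T\Phi(S_{n-1})\big)
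\]
are martingale differences, and telescoping gives
\begin{equation}\label{eq:doob}
\Phi(S_n)=T^n\Phi(\{0\})+\sum_{j=1}^nm^{j/2}\eta_j(T^{n-j}\Phi).
\end{equation}

\begin{lem}\label{lem:mom}
For $2\le q<\infty$ and $\Phi\in\sB$,
\begin{equation}\label{eq:mom}
\|\Phi(S^{(1)})-T\Phi(S)\|_q\le c_q\|\Phi\|\,|S|^{1/2},\qquad\|\eta_n(\Phi)\|_q\le c_q\|\Phi\|.
\end{equation}
Moreover, $\sup_n\|W_n\|_q<\infty$ and $\|W_n-W_\infty\|_q\le c_qm^{-n/2}$.
\end{lem}

\begin{proof}
The variable $\Phi(S^{(1)})$ is a function of $M^d|S|$ independent variables, each of which can change it by at most $\|\Phi\|$. By the bounded differences inequality \cite{McD89}, it deviates from its mean by more than $x$ with probability at most $2\exp(-2x^2/(M^d|S|\|\Phi\|^2))$. This gives the first bound. Conditioning on $S_{n-1}$ yields $\|\eta_n(\Phi)\|_q\le c_q\|\Phi\|\,\|W_{n-1}\|_{q/2}^{1/2}$. Since $W_n-W_{n-1}=m^{-n/2}\eta_n(N)$ and $\|W_n\|_1=1$, the other claims follow by induction along $q=2,4,8,\dots$.
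\end{proof}

The next lemma says that a typical site lies in a small cluster. It is in the spirit of the result of \cite{BCJM13} that the nontrivial components of $F$ have smaller Hausdorff dimension than $F$. Put $\theta:=1-(1-p)^{2\cdot3^d}<1$.

\begin{lem}\label{lem:iso}
Let $X$ consist of one or two sites of level $n$ with $X_{[0]}\subset S$, and let $0\le j\le n$. Given $X\subset S^{(n)}$, with probability at least $1-\theta^{n-j}$ the clusters of $S^{(n)}$ which meet $X$ contain only descendants of $X_{[j]}$.
\end{lem}

\begin{proof}
For $j<i\le n$ let $E_i$ be the event that $Y_{i,z}=0$ for all $z\notin X_{[i]}$ touching a site of $X_{[i]}$. These events are independent of each other and of $\{X\subset S^{(n)}\}$, and $\P(E_i)\ge1-\theta$. The ancestors of a path in $S^{(n)}$ starting in $X$ form a path in $S^{(i)}$ starting in $X_{[i]}$. On $E_i$ this path cannot leave $X_{[i]}$. So it suffices that one of the $E_i$ occurs.
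\end{proof}

In particular, for $0\le\ell\le n$,
\begin{equation}\label{eq:large}
\E\,\#\{u\in S_n:\text{ the cluster of $u$ has more than }M^{d\ell}\text{ sites}\}\le m^n\theta^\ell.
\end{equation}

\begin{lem}\label{lem:lln}
There are $\kappa(K)>0$ with $\sum_{K\in\sK}\kappa(K)|K|=1$ such that every cluster functional $\Theta$ with $|\Theta(S)|\le|S|$ for all $S$ satisfies
\[
\E\big|\Theta(S_n)-\overline\Theta N_n\big|\le c\,m^n\vartheta^n,\qquad\overline\Theta:=\sum_{K\in\sK}\kappa(K)\Theta(K).
\]
The constants $c$ and $\vartheta$ do not depend on $\Theta$.
\end{lem}

\begin{proof}
Write $n=j+\ell$. For $x\in S_j$ let $S_{n,x}$ be the set of descendants of $x$ in $S_n$. Given $S_j$, these sets are translates of independent copies of $S_\ell$. Let $S'$ be the union of those clusters of $S_n$ which are not contained in a single $S_{n,x}$. Lemma~\ref{lem:iso} gives $\E|S'|\le m^n\theta^\ell$. The other clusters cancel in
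\begin{equation}\label{eq:split}
\Big|\Theta(S_n)-\sum_{x\in S_j}\Theta(S_{n,x})\Big|=\Big|\Theta(S')-\sum_{x\in S_j}\Theta(S_{n,x}\cap S')\Big|\le2|S'|.
\end{equation}
Hence $\tau_\ell:=m^{-\ell}\E\Theta(S_\ell)$ satisfies $|\tau_{j+\ell}-\tau_\ell|\le2\theta^\ell$. It therefore has a limit $\tau$ with $|\tau-\tau_\ell|\le2\theta^\ell$. Given $S_j$, the variables $\Theta(S_{n,x})-\tau_\ell|S_{n,x}|$ are independent and centred, with variance at most $4\E N_\ell^2\le cm^{2\ell}$. Together with \eqref{eq:split} this gives
\[
\E|\Theta(S_n)-\tau N_n|\le4m^n\theta^\ell+cm^{\ell+j/2}.
\]
The choice $\ell=\lfloor n/2\rfloor$ gives the required bound.

It remains to identify $\tau$. Define $\kappa(K)$ as the limit $\tau$ for the functional which counts the clusters that are translates of $K$. By \eqref{eq:large}, $|\tau-\sum_{|K|\le M^{d\ell}}\kappa(K)\Theta(K)|\le\theta^\ell$. For $\Theta=N$ this gives $\sum_K\kappa(K)|K|=1$, and in general it gives $\tau=\overline\Theta$.

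Finally, choose $\ell$ such that a translate of $K$ lies in $\{1,\dots,M^\ell-2\}^d$. Then $S_\ell$ equals this translate with some probability $\delta>0$. So $S_{j+\ell}$ has on average at least $\delta m^j$ clusters of shape $K$, and $\kappa(K)\ge\delta m^{-\ell}$.
\end{proof}

For $\Phi,\Psi\in\sB$ let $\Theta_{\Phi,\Psi}(S):=\Cov(\Phi(S^{(1)}),\Psi(S^{(1)}))$. By independence this is a cluster functional, and $|\Theta_{\Phi,\Psi}(S)|\le c\|\Phi\|\|\Psi\||S|$ by \eqref{eq:mom}. Define
\[
Q(\Phi,\Psi):=m^{-1}\sum_{K\in\sK}\kappa(K)\,\Theta_{\Phi,\Psi}(K).
\]

\begin{lem}\label{lem:Q}
The form $Q$ is an inner product on $\sB$, and $Q(\Phi,\Phi)\le c\|\Phi\|^2$.
\end{lem}

\begin{proof}
Only definiteness needs an argument. If $Q(\Phi,\Phi)=0$, then $\Phi(K^{(1)})$ is almost surely constant for every connected $K$. The constant is $0$, because $\P(K^{(1)}=\emptyset)>0$. Every finite set is a possible value of $K^{(1)}$ for a large enough box $K$. Hence $\Phi=0$.
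\end{proof}

\section{Spectral decomposition of the refinement operator}\label{sec:spec}

We first treat the intrinsic volumes. For $C\in\sP$ let $P_C(S):=\#\{x\in\Z^d:x+C\subset S\}$. These functionals belong to $\sB$. They are linearly independent, because $P_C(C)=1$, and $P_C(A)=0$ for every pattern $A\neq C$ with $|A|\le|C|$.

A nonempty family of lattice cubes has a common point exactly when its set of labels is a translate of a pattern $C$. The intersection is then a unit cube of dimension $d-s(C)$. The inclusion-exclusion principle and the homogeneity of $V_k$ give
\begin{equation}\label{eq:vk}
v_k=\sum_{C\in\sP}(-1)^{|C|-1}\binom{d-s(C)}kP_C,\qquad M^{kn}V_k(F_n)=v_k(S_n).
\end{equation}

\begin{prop}\label{prop:eigen}
There are linearly independent $H_A\in\sB$, $A\in\sP$, such that $TH_A=\lambda_AH_A$ and
\[
P_C=\sum_{A\preceq C}r(C,A)H_A,\qquad v_k=\sum_{A\in\sP}b_k(A)H_A.
\]
In particular, $H_{\{0\}}=N$ and $H_{A_i}=P_{A_i}-\frac{(M-1)p}{M-p}N$.
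\end{prop}

\begin{proof}
Write $x=My+w$ with $w\in\{0,\dots,M-1\}^d$, and let $L:=\{i\in I(C):w_i=M-1\}$. The set of parents of $x+C$ is $y+\pi_LC$. Thus $\P(x+C\subset S^{(1)})$ equals $p^{|C|}$ if $y+\pi_LC\subset S$, and $0$ otherwise. Each $L$ arises from $M^{d-s(C)}(M-1)^{s(C)-|L|}$ vectors $w$. Summing over $x$ gives $TP_C=\sum_{A\preceq C}t(C,A)P_A$.

Extend $t$ and $r$ by zero to triangular matrices indexed by $\sP$. Since $t(C,C)=\lambda_C$, equation \eqref{eq:r} says that $tr=r\,\mathrm{diag}(\lambda_A)$. The matrix $r$ has unit diagonal, so we can set $H:=r^{-1}P$. The formula for $v_k$ follows from \eqref{eq:vk} and \eqref{eq:b}.
\end{proof}

On the whole space $\sB$ we can still split off the two largest eigenvalues.

\begin{prop}\label{prop:gap}
Let $\rho:=\mu\max\{\theta,1/M\}<\mu$. There are linear maps $h_i:\sB\to\R$ such that every $\Phi\in\sB$ can be written as
\[
\Phi=\overline\Phi\,N+\sum_{i=1}^dh_i(\Phi)H_{A_i}+\Psi\qquad\text{with}\qquad\|T^n\Psi\|\le c\|\Phi\|\rho^n\quad(n\ge0).
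\]
Moreover, $h_i(\beta_0)\le-(1-\theta)$.
\end{prop}

\begin{proof}
Let $\mathcal E$ be the span of $N$ and the $P_{A_i}$, and let
\[
\Pi\Phi:=\Phi(\{0\})N+\sum_i\big(\Phi(A_i)-2\Phi(\{0\})\big)P_{A_i}.
\]
This is a bounded projection of $\sB$ onto $\mathcal E$. The main step is the estimate
\begin{equation}\label{eq:gap}
\|(\mathrm{id}-\Pi)T^n\Phi\|\le c\|\Phi\|\rho^n.
\end{equation}

For disjoint finite sets put $\Delta(X,X'):=\Phi(X\cup X')-\Phi(X)-\Phi(X')$, and call a touching pair in $X\times X'$ a \emph{contact}. If we delete from $X$ all sites which belong to a contact, then $\Delta$ becomes zero. Therefore
\begin{equation}\label{eq:contact}
|\Delta(X,X')|\le2\|\Phi\|\cdot\#\{\text{contacts}\}.
\end{equation}
Fix $S$ and $x\notin S$. Put $X:=\{x\}^{(n)}$, $X_y:=\{y\}^{(n)}$ and $X':=S^{(n)}=\bigcup_{y\in S}X_y$. Write $y\sim x$ if $y\in S$ and $|y-x|_1=1$. When $x$ is added to $S$, the functional $(\mathrm{id}-\Pi)T^n\Phi$ changes by the expectation of
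\begin{equation}\label{eq:defect}
\Delta(X,X')-\sum_{y\sim x}\Delta(X,X_y)=\sum_K\Big(\Delta(X\cap K,X'\cap K)-\sum_{y\sim x}\Delta(X\cap K,X_y\cap K)\Big),
\end{equation}
where $K$ runs through the clusters of $X\cup X'$. A cluster contained in $X\cup X_y$ for some $y\sim x$ contributes zero. By \eqref{eq:contact}, the absolute value of \eqref{eq:defect} is at most $4\|\Phi\|$ times the number of contacts in the remaining clusters.

A contact in $X\times X_y$ requires $y$ to touch $x$. If these two sites differ in $s$ coordinates, there are at most $3^dM^{n(d-s)}$ possible contacts, each present with probability $p^{2n}$. For $s\ge2$ their expected number is at most $3^d(\mu/M)^n$. For $s=1$, apply Lemma~\ref{lem:iso} with $j=0$ to $S\cup\{x\}$. It shows that the expected number of contacts whose cluster leaves $X\cup X_y$ is at most $3^d\mu^n\theta^n$. Summing over $y$ proves \eqref{eq:gap}.

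By Proposition~\ref{prop:eigen}, $T$ restricts to an invertible map $T_0$ of $\mathcal E$ with $\|T_0^{-n}\|\le c\mu^{-n}$. The elements $\Phi_n:=T_0^{-n}\Pi T^n\Phi$ of $\mathcal E$ satisfy
\[
\Phi_{n+1}-\Phi_n=T_0^{-n-1}\Pi T(\mathrm{id}-\Pi)T^n\Phi.
\]
By \eqref{eq:gap} they converge to some $\Phi_\infty\in\mathcal E$, which depends linearly on $\Phi$. For $\Psi:=\Phi-\Phi_\infty$ we obtain
\[
T^n\Psi=(\mathrm{id}-\Pi)T^n\Phi-\sum_{j\ge n}T_0^{n-j-1}\Pi T(\mathrm{id}-\Pi)T^j\Phi,
\]
and this has norm at most $c\|\Phi\|\rho^n$. Expand $\Phi_\infty$ in the basis $N,H_{A_1},\dots,H_{A_d}$. The coefficient of $N$ is $\lim_nm^{-n}T^n\Phi(\{0\})$, which is $\overline\Phi$ by Lemma~\ref{lem:lln}. The coefficient of $H_{A_i}$ is
\[
h_i(\Phi)=\lim_{n\to\infty}\mu^{-n}\big(T^n\Phi(A_i)-2T^n\Phi(\{0\})\big)=\lim_{n\to\infty}\mu^{-n}\,\E\,\Delta(\{0\}^{(n)},\{e_i\}^{(n)}).
\]

For $\Phi=\beta_0$, every cluster contributes at most $0$ to $\Delta$, and a cluster which meets both sets contributes at most $-1$. There are $M^{n(d-1)}$ pairs of level $n$ cubes sharing a facet across the interface. Each forms a cluster by itself with probability at least $p^{2n}(1-\theta)$. This proves the last claim.
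\end{proof}

\section{Gaussian approximation}\label{sec:gauss}

Given $S_{n-1}$, the variable $\eta_n(\Phi)$ is a sum of independent terms, one for each cluster. We couple it with a Gaussian variable, one level at a time, following the scheme of Berkes and Philipp \cite{BP79}.

Let $d_W$ be the $L^1$-Wasserstein distance on $\R^n$. By Kantorovich duality it is both the minimal expected distance in a coupling and the maximal difference of expectations of a $1$-Lipschitz function. The following bounds are standard (compare \cite{Yur77}). We include the proof because we need their dependence on the dimension.

\begin{lem}\label{lem:wass}
Let $\zeta_1,\dots,\zeta_J$ be independent centred vectors in $\R^n$. Let $\Sigma$ be the covariance matrix of their sum and $\gamma:=\sum_j\E|\zeta_j|^3$. Then, for an absolute constant $c$ and any covariance matrix $\Sigma'$,
\[
d_W\Big(\sum_j\zeta_j,\sN(0,\Sigma)\Big)\le c(n\gamma)^{1/3},\qquad d_W\big(\sN(0,\Sigma),\sN(0,\Sigma')\big)\le2\Big(\sum_{i,j}|\Sigma_{ij}-\Sigma'_{ij}|\Big)^{1/2}.
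\]
\end{lem}

\begin{proof}
Let $f$ be $1$-Lipschitz, let $g$ be standard Gaussian in $\R^n$, and put $f_\delta(x):=\E f(x+\delta g)$. Then $|f-f_\delta|\le\delta\sqrt n$. For a unit vector $e$, Gaussian integration by parts gives
\[
|\partial_e^3f_\delta(x)|=\delta^{-2}\big|\E\big[\partial_ef(x+\delta g)\,(\langle e,g\rangle^2-1)\big]\big|\le2\delta^{-2}.
\]
Replace the $\zeta_j$ one at a time by independent centred Gaussian vectors $g_j$ with the same covariances. We have $\E|g_j|^3\le3^{3/4}(\E|g_j|^2)^{3/2}\le3^{3/4}\E|\zeta_j|^3$. By Taylor's formula the expectation of $f_\delta$ changes by at most $c\gamma\delta^{-2}$ in total. The choice $\delta^3=\gamma/\sqrt n$ proves the first bound.

For the second, let $\Sigma_+$ and $\Sigma_-$ be the positive and negative parts of the symmetric matrix $\Sigma-\Sigma'$. Then $\Sigma+\Sigma_-=\Sigma'+\Sigma_+$. Adding independent Gaussian vectors shows that the distance is at most $(\mathrm{tr}\,\Sigma_-)^{1/2}+(\mathrm{tr}\,\Sigma_+)^{1/2}$. Both traces are bounded by $\sum_{i,j}|\Sigma_{ij}-\Sigma'_{ij}|$.
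\end{proof}

\begin{prop}\label{prop:couple}
Let $\Psi_1,\Psi_2,\ldots\in\sB$ have norm at most $1$. On an extension of the probability space there are independent centred Gaussian processes $G_n$, $n\in\Z$, indexed linearly by the span of the $\Psi_i$ and with covariance $Q$, such that the following hold. For each $n\ge0$, the family $(G_j)_{j>n}$ is independent of $(S_0,\dots,S_n)$. For each $q<\infty$, the errors $\delta_n(\Psi):=\eta_n(\Psi)-\sqrt{W_\infty}\,G_n(\Psi)$ satisfy
\[
\max_{i\le n}\|\delta_n(\Psi_i)\|_q\le c_q\vartheta_q^n\qquad(n\ge1).
\]
\end{prop}

\begin{proof}
Fix $n\ge1$ and let $Q_n:=(Q(\Psi_i,\Psi_j))_{i,j\le n}$. For a finite set $S$ consider the vector
\[
\zeta(S):=\big(\Psi_i(S^{(1)})-T\Psi_i(S)\big)_{i\le n}.
\]
It is the sum of the independent vectors $\zeta(K)$ over the clusters $K$ of $S$. By \eqref{eq:mom}, $\E|\zeta(S)|^3\le c(n|S|)^{3/2}$.

Let $\ell:=\lfloor nD/(2d)\rfloor\le n-1$, so that $M^{d\ell}\le m^{n/2}$. Let $S'$ be the union of the clusters of $S$ with more than $M^{d\ell}$ sites. Both $\zeta(S')$ and its Gaussian counterpart have expected length at most $c(n|S'|)^{1/2}$. To the other clusters we apply Lemma~\ref{lem:wass}, with $\gamma\le cn^{3/2}m^{n/4}|S|$. This gives
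\begin{align*}
d_W\big(\zeta(S),\sN(0,m|S|Q_n)\big)\le{}&c(n|S'|)^{1/2}+cn^{5/6}m^{n/12}|S|^{1/3}\\
&+2\Big(\sum_{i,j\le n}\big|\Theta_{\Psi_i,\Psi_j}(S)-mQ(\Psi_i,\Psi_j)|S|\big|\Big)^{1/2}.
\end{align*}
Substitute $S=S_{n-1}$ and take expectations. By Jensen's inequality, \eqref{eq:large} and Lemma~\ref{lem:lln}, the right-hand side has mean at most
\begin{equation}\label{eq:wbound}
c\,n\,m^{n/2}\big(\theta^{\ell/2}+m^{-n/12}+\vartheta^{n/2}\big).
\end{equation}

For each of the finitely many values $S$ of $S_{n-1}$, choose a coupling of $\zeta(S)$ with a vector $g\sim\sN(0,Q_n)$ which minimizes $\E|\zeta(S)-\sqrt{m|S|}\,g|$. Using fresh independent randomness, sample $(G_n(\Psi_i))_{i\le n}$ from the conditional law of $g$ in this coupling, given that $\zeta(S)$ equals $m^{n/2}(\eta_n(\Psi_i))_{i\le n}$. Then sample the $G_n(\Psi_i)$, $i>n$, from their Gaussian conditional law. The conditional law of $G_n$, given $S_0,\dots,S_{n-1}$ and $G_1,\dots,G_{n-1}$, is always the same Gaussian law. This yields the independence claims; for $n\le0$ we add independent copies.

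By \eqref{eq:wbound}, $\|\eta_n(\Psi_i)-\sqrt{W_{n-1}}\,G_n(\Psi_i)\|_1\le c\vartheta^n$ for $i\le n$. We may replace $W_{n-1}$ by $W_\infty$, using the Cauchy--Schwarz inequality and
\[
\|\sqrt{W_{n-1}}-\sqrt{W_\infty}\|_2\le\|W_{n-1}-W_\infty\|_1^{1/2}\le cm^{-n/4}.
\]
This settles $q=1$. Lemmas~\ref{lem:mom} and~\ref{lem:Q} give
\begin{equation}\label{eq:trivial}
\|\delta_n(\Psi)\|_q\le c_q\|\Psi\|
\end{equation}
for all $q<\infty$ and all $\Psi$ in the span. Interpolation between $L^1$ and $L^{2q}$ completes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:general}}\label{sec:proofs}

Both theorems follow from one expansion. Call $\Phi\in\sB$ \emph{resolved} if it is a finite sum
\[
\Phi=\sum_{\lambda\ge\sqrt m}\Phi_\lambda+\Psi,\qquad T\Phi_\lambda=\lambda\Phi_\lambda,\qquad\limsup_{n\to\infty}\|T^n\Psi\|^{1/n}<\sqrt m,
\]
of elements of $\sB$. The summands have different growth rates under $T$, so they are unique and depend linearly on $\Phi$. We write $\Phi_\circ:=\Phi_{\sqrt m}$, which may be zero, and define $a_i\in\sB$ by
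\[
a_i:=m^{-i/2}T^i\Psi\quad(i\ge0),\qquad a_i:=-\sum_{\lambda>\sqrt m}(\lambda/\sqrt m)^i\Phi_\lambda\quad(i<0).
\]
The norms $\|a_i\|$ decay exponentially as $|i|\to\infty$.

If $TH=\lambda H$ with $\lambda>\sqrt m$, then by \eqref{eq:doob} and \eqref{eq:mom} the martingale $\lambda^{-n}H(S_n)$ converges, almost surely and in every $L^q$, to
\begin{equation}\label{eq:U}
U(H):=H(\{0\})+\sum_{j\ge1}(\sqrt m/\lambda)^j\eta_j(H).
\end{equation}
In particular, $U(N)=W_\infty$.

\begin{prop}\label{prop:exp}
Given a finite-dimensional space of resolved functionals, the processes $G_j$ can be chosen so that every $\Phi$ in this space satisfies
\begin{equation}\label{eq:exp}
\Phi(S_n)=\sum_{\lambda\ge\sqrt m}\lambda^nU(\Phi_\lambda)+\sqrt{m^nW_\infty}\,\big(\Gamma_n(\Phi)+\Xi_n(\Phi)\big)+m^{n/2}\eps_n
\end{equation}
with $(\eps_n)$ exponentially small, where
\[
\Gamma_n(\Phi):=\sum_{j\in\Z}G_j(a_{n-j}),\qquad\Xi_n(\Phi):=\sum_{j=1}^nG_j(\Phi_\circ),\qquad U(\Phi_\circ):=\Phi_\circ(\{0\})+\sum_{j\ge1}\delta_j(\Phi_\circ).
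\]
Moreover, the following hold.
\begin{enumerate}
\item[(a)] $\Var\,\Xi_1(\Phi)=Q(\Phi_\circ,\Phi_\circ)$ is positive if $\Phi_\circ\ne0$, and $\sigma^2:=\Var\,\Gamma_n(\Phi)=\sum_iQ(a_i,a_i)$ is positive if $\Phi\neq\Phi_\circ$.
\item[(b)] Conditionally on any event of positive probability in $\sigma(S_1,S_2,\dots)$, the laws of $\Gamma_n(\Phi)$ and $\Xi_n(\Phi)/\sqrt n$ converge to $\sN(0,\sigma^2)$ and $\sN(0,Q(\Phi_\circ,\Phi_\circ))$, respectively.
\item[(c)] Almost surely, $\limsup_n\pm\Gamma_n(\Phi)/\sqrt{2\log n}=\sigma$.
\item[(d)] If $H\in\sB\setminus\{0\}$ and $TH=\lambda H$ with $\lambda>\sqrt m$, then $U(H)$ has no atoms under $\P^*$.
\end{enumerate}
\end{prop}

\begin{proof}
By linearity it suffices to prove \eqref{eq:exp} for the elements of a basis. List all their functionals $\Phi_\circ$ and $a_i$, normalized to norm one when nonzero, in a single sequence. We can do this so that, for a fixed integer $J$, each $\Phi_\circ$ is among the first $J$ members and each $a_i$ among the first $J(|i|+1)$ members. Apply Proposition~\ref{prop:couple} to this sequence. Then $\delta_j(\Phi_\circ)$ is exponentially small, so $U(\Phi_\circ)$ is well defined and lies in every $L^q$.

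Apply \eqref{eq:doob} to $\Psi$ and to each $\Phi_\lambda$, and use \eqref{eq:U}. This gives
\[
m^{-n/2}\Big(\Phi(S_n)-\sum_{\lambda>\sqrt m}\lambda^nU(\Phi_\lambda)\Big)=a_n(\{0\})+\sum_{j\ge1}\eta_j(a_{n-j})+\Phi_\circ(\{0\})+\sum_{j=1}^n\eta_j(\Phi_\circ).
\]
Hence \eqref{eq:exp} holds with
\[
\eps_n=a_n(\{0\})-\sqrt{W_\infty}\sum_{j\le0}G_j(a_{n-j})-\sum_{j>n}\delta_j(\Phi_\circ)+\sum_{j\ge1}\delta_j(a_{n-j}).
\]
The first three terms are exponentially small. In the last sum, the terms with $|n-j|>n/(4J)$ have an exponentially small total by \eqref{eq:trivial} and the decay of $\|a_i\|$. The other terms satisfy $j\ge3n/4\ge J(|n-j|+1)$ once $n\ge2J$, so Proposition~\ref{prop:couple} applies to them. This proves \eqref{eq:exp}.

(a) Suppose that all $a_i$ vanish. Then $\Psi=a_0=0$. Also $\Phi_\lambda=0$ for $\lambda>\sqrt m$, because geometric sequences with different ratios are linearly independent. So $\Phi=\Phi_\circ$. Both claims now follow from Lemma~\ref{lem:Q}.

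(b) Fix $\ell$. Omitting the terms with $j\le\ell$ changes $\Gamma_n(\Phi)$ and $\Xi_n(\Phi)/\sqrt n$ by $o(1)$ in $L^2$, and makes them independent of $S_1,\dots,S_\ell$. This proves the claim for events in $\sigma(S_1,\dots,S_\ell)$. Every event in $\sigma(S_1,S_2,\dots)$ can be approximated in probability by such events.

(c) The upper bound follows from the Gaussian tail estimate and the Borel--Cantelli lemma. For the lower bound write $\Gamma_n(\Phi)=\Gamma_n'+\Gamma_n''$, where $\Gamma'_n$ collects the terms with $|n-j|\le\ell$. Let $\sigma'$ and $\sigma''$ be the standard deviations of the two parts. The $\Gamma_n'$ with $n\in(2\ell+1)\N$ are independent, so the second Borel--Cantelli lemma gives $\limsup_n\pm\Gamma'_n/\sqrt{2\log n}\ge\sigma'$. The upper bound applies to $\pm\Gamma_n''$. Hence the upper limit in question is at least $\sigma'-\sigma''$, which tends to $\sigma$ as $\ell\to\infty$.

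(d) Apply the above to $\Phi=H$. Then $\sigma>0$, and $a_i=0$ for $i\ge0$, so that $\Gamma_n(H)$ is independent of $S_n$. Fix $x\in\R$ and let $E:=\{U(H)=x,\ W_\infty>0\}$. Put $X_n:=(H(S_n)-\lambda^nx)/\sqrt{N_n}$, with $X_n:=0$ if $N_n=0$. By \eqref{eq:exp}, $X_n-\Gamma_n(H)\to0$ in probability on $E$. Since $X_n$ is a function of $S_n$, for every $\delta>0$,
\[
\P(E)\le\liminf_{n\to\infty}\P\big(|X_n-\Gamma_n(H)|\le\delta\big)\le\delta/\sigma.
\]
Thus $\P(E)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:eigen}, every element of the span of the $H_A$ is resolved. Apply Proposition~\ref{prop:exp} to this span and set
\[
W_\infty^A:=U(H_A),\qquad\Gamma_n^k:=\Gamma_n(v_k),\qquad\Xi_n^k:=\Xi_n(v_k).
\]
The component of $v_k$ with eigenvalue $\lambda$ is $\sum_{\lambda_A=\lambda}b_k(A)H_A$. So \eqref{eq:exp} and \eqref{eq:vk} give \eqref{eq:main}. Moreover,
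\[
\E Z_n^k=\sum_Ab_k(A)(\lambda_A/m)^nH_A(\{0\})\to b_k(\{0\}).
\]
As the $H_A$ are linearly independent, Proposition~\ref{prop:exp}(d) gives the last claim of part (a).

The functionals $v_0,\dots,v_d$ are linearly independent, since $v_k(\{1,\dots,j\}^d)=\binom dkj^k$. Applying Proposition~\ref{prop:exp}(a) to their linear combinations gives part (b). Parts (c) and (d) follow from Proposition~\ref{prop:exp}(b),(c) and the Cram\'er--Wold device.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $\kappa$ from Lemma~\ref{lem:lln} and $h_i$ from Proposition~\ref{prop:gap}. Write $\Phi=\overline\Phi N+H+\Psi$ as in that proposition, with $H:=\sum_ih_i(\Phi)H_{A_i}$.

If $p<p_*$, then $\mu<\sqrt m$, and $\Phi$ is resolved with remainder $H+\Psi$ and $\Phi_\circ=0$. If $p=p_*$, then $\rho<\mu=\sqrt m$, and $\Phi$ is resolved with $\Phi_\circ=H$. In both cases Proposition~\ref{prop:exp} gives $Z_n\to Z_\infty$. It also gives (i) and (ii), by the argument used for Corollary~\ref{cor:rate}.

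If $p>p_*$, then $\max\{\rho,\sqrt m\}<\mu$. By \eqref{eq:doob} and Lemma~\ref{lem:mom},
\[
\|\Psi(S_n)\|_q\le c_q\|\Phi\|(n+1)\max\{\rho,\sqrt m\}^n,\qquad\|N_n-m^nW_\infty\|_q\le c_qm^{n/2}.
\]
Since $m/\mu=M/p$, the difference $(M/p)^n(Z_n-Z_\infty)-\mu^{-n}H(S_n)$ is exponentially small. Now \eqref{eq:U} and Proposition~\ref{prop:exp}(d) give (iii), and with it $Z_n\to Z_\infty$. The claim on $\beta_0$ is part of Proposition~\ref{prop:gap}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cov}]
The martingale differences in \eqref{eq:doob} are orthogonal, so
\[
\Cov(\Phi(S_n),\Psi(S_n))=\sum_{j=1}^nm^j\,\E\big[\eta_j(T^{n-j}\Phi)\,\eta_j(T^{n-j}\Psi)\big].
\]
Proposition~\ref{prop:gap} gives $\|T^i\Phi-m^i\overline\Phi N\|\le c\|\Phi\|\mu^i$, and likewise for $\Psi$. The leading parts contribute
\[
\overline\Phi\;\overline\Psi\,\Var(N_n)=\overline\Phi\;\overline\Psi\,(m^{2n}-m^n)\frac{1-p}{m-1}.
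\]
By \eqref{eq:mom}, the rest is at most $c\|\Phi\|\|\Psi\|\,m^n\sum_{i<n}\mu^i$ in absolute value. Division by $m^{2n}$ gives the three stated bounds.
\end{proof}

\end{document}
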